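\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jy}{\langle y\rangle}

\begin{document}
\title{\bf A short construction of a nonsuperharmonic singular solution of the critical biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Yang and Yang recently showed that, for every $n\ge5$, the equation
$\Delta^2u=u^{(n+4)/(n-4)}$ has a positive solution with a nonremovable
isolated singularity near which it is not superharmonic. We give a short
proof of their theorem that treats all dimensions alike. The bubbles are
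placed along two crossing lines, on which a biharmonic polynomial attains
a local minimum. Positivity and nondegeneracy of this configuration both
follow from a single sign change in an explicit series. One application
of the Schauder--Tychonoff theorem then gives the solution.
\end{abstract}

\section{Introduction}\label{intro:section}

Fix an integer $n\ge5$, and denote by $B_r$ the open ball of radius $r$
about the origin of $\R^n$. This paper concerns positive solutions of
\begin{equation}\label{intro:pde}
\Delta^2u=u^{\frac{n+4}{n-4}}\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
Isolated singularities of the second-order Yamabe equation were described
by Caffarelli, Gidas and Spruck~\cite{CGS}. Jin and Xiong~\cite{JX}
obtained the fourth-order counterpart under the hypothesis $-\Delta u\ge0$:
near a nonremovable singularity, $u$ is then comparable to
$|X|^{-(n-4)/2}$. This hypothesis is automatic for entire
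solutions~\cite{Lin,WX}. It also holds near a nonremovable singularity when
the exponent lies strictly between $n/(n-4)$ and $(n+4)/(n-4)$; see~\cite{HLY}.
Wei, Yang and Yang discovered that it can fail for \eqref{intro:pde}. Our
purpose is to give a simpler proof of their theorem. Points are written
$X=(x,z)$, with $x\in\R^2$ and $z\in\R^{n-2}$.

\begin{theorem}[{\cite[Theorem 1.1]{WYY}}]\label{intro:main}
In each dimension $n\ge5$, equation \eqref{intro:pde} has a positive
solution $u\in C^\infty(B_1\setminus\{0\})$ such that, for some $c_*>0$,
\[
\liminf_{X\to0}u(X)=0,\qquad \limsup_{X\to0}u(X)=+\infty,\qquad
\lim_{z\to0,\ z\ne0}(-\Delta u)(0,z)=-c_*.
\]
Thus $u$ has exactly one nonremovable singularity, the origin, and
$-\Delta u\ge0$ fails in every punctured neighborhood of it.
\end{theorem}

Huang, Li and Pu~\cite{HLP} gave a second construction, stating the last
limit along a ray. They also proved that a singular solution is
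superharmonic near the origin exactly when its lower limit there is
positive. Both constructions put bubbles at the vertices of concentric
regular $N$-gons. They verify balance and positivity by letting
$N\to\infty$ and studying planar lattice sums, with separate arguments for
$n=5$ and $n=6$. They then solve a projected problem for all the bubbles
and derive the remaining equations from Pohozaev identities.

We keep the starting point of \cite{WYY,HLP}. Put
\[
s=n-4,\qquad a=s/2,\qquad p=1+4/a.
\]
The bubbles are modeled on a two-sided array of point masses $R_j^{s+\beta}$
at radii $R_j=t^j$. A Taylor polynomial is subtracted from each potential,
the regular part must vanish to first order at each mass, and a term
$|z|^2$ produces the negative limit of $-\Delta u$. From \cite{WYY} we also
take the expansion of the kernel with positive coefficients, and the
inversion of the linearized balance equations on a circle where the
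determinant of their symbol has no zero. Geometrically weighted bounds for
the parameters and a Schauder fixed point argument appear in \cite{HLP}.
No result of these two papers is used below.

The main change is in the configuration. We add to $|z|^2$ a quartic
polynomial vanishing on two lines that meet at an angle $2\theta$, and we
take $\beta>4$. This polynomial dominates the potential of the masses. It
therefore holds the bubbles near the lines, and positivity has to be checked
on one ray only. On that ray the potential is a sum of geometric series.
The radial balance equation reads $\sum_dw_d=0$, where the sequence $(w_d)$
changes sign once. As in Chebyshev's sum inequality, this fixes the sign of
$\sum_dw_d\chi_d$ for every monotone sequence $(\chi_d)$, and both positivity
and nondegeneracy follow. The free parameter $\theta$ lets us solve the
other balance equation by the intermediate value theorem. No lattice sums,
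numerical bounds or distinctions between dimensions occur.

The gluing is shorter as well. We tile a small punctured ball by cells
containing one bubble each, and find the sources in the cells and all the
parameters in a single fixed point argument. Apart from the linearized
balance equations, we invert only the linearization at one bubble in $\R^n$.
Neither Pohozaev identities nor Lipschitz estimates in the parameters are
needed. The resulting solution differs from that of \cite{WYY}. In
particular, their additional description of its spherical minimum
\cite[Corollary 1.2]{WYY}, in which $\beta<4$, is not reproved here.

Sections~\ref{geo:section} and~\ref{sym:section} treat the point masses,
Sects.~\ref{bg:section}--\ref{fix:section} contain the gluing, and
Sect.~\ref{end:section} completes the proof. Besides standard analysis, we
use only the nondegeneracy of the bubble, recalled in
Sect.~\ref{an:section}. The constants implied by $\lesssim$, $\asymp$ and
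$O(\cdot)$ may depend on $n$ and on the choices made in
Sects.~\ref{geo:section}--\ref{sym:section}. They never depend on the shell
indices, on the first index $i_0$, or on the unknowns of the fixed point
problem. We write $\jy=(1+|y|^2)^{1/2}$ and $\Lambda=X\cdot\nabla_X+a$.

\section{A balanced configuration on two lines}\label{geo:section}

Let $J(x_1,x_2,z)=(x_1,-x_2,z)$ and $\mathfrak G=\{\pm I,\pm J\}$. Define
\[
K(X,Y)=\sum_{O\in\mathfrak G}(I-T_4)|X-OY|^{-s},
\]
where $T_4$ takes the Taylor polynomial of degree four in $X$ at $X=0$.
The subtracted polynomial is biharmonic. The kernel $K$ is homogeneous of
degree $-s$ and $\mathfrak G$-invariant in $X$. Being even in $X$, it
vanishes to sixth order at $X=0$. Hence, for fixed $c<1$ and for $k\le3$,
$l\le2$,
\begin{equation}\label{geo:kernel}
|D_X^kD_Y^lK(X,Y)|\lesssim
\begin{cases}
|X|^{6-k}|Y|^{-s-6-l},&|X|\le c|Y|,\\
|X|^{4-k}|Y|^{-s-4-l},&|Y|\le c|X|.
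\end{cases}
\end{equation}
Given $0<\theta\le\pi/4$, $T>0$ and $4<\beta<6$, put $t=e^{-T}$, $R_j=t^j$,
$\sigma=a+\beta$, and
\[
v_1=(\cos\theta,\sin\theta,0),\quad v_2=(-\sin\theta,\cos\theta,0),\quad
F(X)=\sum_{j\in\Z}R_j^{s+\beta}K(X,R_jv_1).
\]
By \eqref{geo:kernel} the series converges off the poles and the origin,
and $F(tX)=t^\beta F(X)$. For complex $\lambda$ with
$a+4<\operatorname{Re}\lambda<a+6$, set
\begin{align}
\phi_l(\lambda)&=\Lambda^l\Bigl[\sum_{j\in\Z}R_j^{a+\lambda}K(X,R_jv_1)
-|X-v_1|^{-s}\Bigr]_{X=v_1},\qquad l=0,1,2,\label{geo:phi}\\
\mathcal D(\lambda)&=\phi_0(\lambda)\bigl(\phi_2(\sigma)-\phi_2(\lambda)\bigr)
+\phi_1(\lambda)^2.\notag
\end{align}
At $\lambda=\sigma$ the bracket is the regular part of $F$ at $v_1$. The
function $\mathcal D$ will be the determinant of the linearized balance
equations.

\begin{proposition}\label{geo:seed}
One can choose $\theta$, $T$ and $\beta\in(4,4+1/n)$ so that
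\begin{enumerate}
\item[\rm(i)] $\phi_0(\sigma)=\phi_1(\sigma)=0$;
\item[\rm(ii)] $F(rv_1)>0$ for every $r>0$ that is not one of the $R_j$;
\item[\rm(iii)] $\mathcal D$ does not vanish identically.
\end{enumerate}
\end{proposition}

\subsection{Summation along the ray}

In this section $d$ runs over the even nonnegative integers. The angles
between $v_1$ and the four points $Ov_1$ are $0$, $\pi$, $2\theta$ and
$\pi-2\theta$. Write $(1-r)^{-a}=\sum_k\alpha_kr^k$, so that $\alpha_k>0$.
Expanding $(1-re^{\mathrm i\varphi})^{-a}(1-re^{-\mathrm i\varphi})^{-a}$ at
these angles gives, for $0\le r<1$,
\begin{equation}\label{geo:coeff}
\sum_{O\in\mathfrak G}|rv_1-Ov_1|^{-s}=\sum_dC_dr^d,\qquad
C_d=C_d(\theta)=4\sum_{k=0}^d\alpha_k\alpha_{d-k}\cos^2((d-2k)\theta).
\end{equation}
The term $k=d/2$ is positive, and the left side is unbounded as $r\to1$.
Therefore
\begin{equation}\label{geo:coeff-facts}
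0<C_d(\theta)\le C_d(0)=4\binom{d+s-1}{d},\qquad C_d(0)\ge4,\qquad
\sum_dC_d(\theta)=\infty.
\end{equation}
Put $a_d=a+d$, $c_d=\cosh(a_dT)$ and
$E_d^\pm=(e^{(a_d\pm\lambda)T}-1)^{-1}$. Then
\begin{equation}\label{geo:E}
E_d^-+E_d^+=\frac{\sinh(a_dT)}{c_d-\cosh(\lambda T)}-1,\qquad
E_d^--E_d^+=\frac{\sinh(\lambda T)}{c_d-\cosh(\lambda T)}.
\end{equation}

\begin{lemma}
There are numbers $S_0\ge(2\sin\theta)^{-s}$, $S_1=0$ and $S_2$, independent
of $T$ and $\lambda$, such that
\begin{equation}\label{geo:series}
\phi_l(\lambda)=S_l+\sum_dC_da_d^l\bigl(E_d^-+(-1)^lE_d^+\bigr),\qquad l=0,1,2.
\end{equation}
Moreover, for $0<\tau<T$,
\begin{equation}\label{geo:ray}
e^{a\tau}F(e^\tau v_1)=\sum_dC_d\,
\frac{\sinh(a_d(T-\tau))+e^{\sigma T}\sinh(a_d\tau)}{c_d-\cosh(\sigma T)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\tau<T$. The distance $|rv_1-r'Ov_1|$ is symmetric in $r$ and $r'$,
so \eqref{geo:coeff} gives
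\[
e^{a\tau}R_j^aK(e^\tau v_1,R_jv_1)
=\sum_dC_d\bigl(e^{-a_d|\tau+jT|}-\mathbf 1_{\{d\le4\}}e^{a_d(\tau+jT)}\bigr).
\]
Multiply by $R_j^\lambda=e^{-\lambda jT}$ and sum the geometric series in
$j$. The cases $d\le4$ and $d\ge6$ lead to the same expression, and
\begin{equation}\label{geo:sum}
e^{a\tau}\sum_jR_j^{a+\lambda}K(e^\tau v_1,R_jv_1)
=\sum_dC_d\bigl(e^{-a_d\tau}+E_d^+e^{-a_d\tau}+E_d^-e^{a_d\tau}\bigr).
\end{equation}
For $\lambda=\sigma$, a common denominator gives \eqref{geo:ray}. Next, by
\eqref{geo:coeff},
\[
\sum_dC_de^{-a_d\tau}-e^{a\tau}|e^\tau v_1-v_1|^{-s}
=\sum_{O\ne I}(2\cosh\tau-2v_1\cdot Ov_1)^{-a}.
\]
The right side is smooth and even in $\tau$; let $S_l$ be its $l$th
derivative at zero. The term $O=J$ gives the bound for $S_0$. The rest of
\eqref{geo:sum} converges with all derivatives for $|\tau|<T$. Since
$e^{a\tau}(\Lambda f)(e^\tau v_1)=\partial_\tau[e^{a\tau}f(e^\tau v_1)]$,
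differentiation at $\tau=0$ proves \eqref{geo:series}.
\end{proof}

\subsection{The radial equation and its consequences}

By \eqref{geo:E} and \eqref{geo:series}, the equation $\phi_1(\sigma)=0$ is
equivalent to
\begin{equation}\label{geo:radial}
\sum_dw_d=0,\qquad w_d=\frac{C_da_d}{c_d-\cosh(\sigma T)}.
\end{equation}
As $a_4<\sigma<a_6$, the number $w_d$ has the sign of $a_d-\sigma$.

\begin{lemma}\label{geo:root}
For $0\le\theta\le\pi/4$ and $T>0$, equation \eqref{geo:radial} has exactly
one solution $\sigma(\theta,T)\in(a_4,a_6)$. It is continuous, and it tends
to $a_4$ as $(\theta,T)\to(0,0)$.
\end{lemma}

\begin{proof}
The sum is continuous in $(\theta,T,\sigma)$ and increases strictly from
$-\infty$ to $+\infty$ as $\sigma$ runs through $(a_4,a_6)$. This gives
existence, uniqueness and continuity. Since
$\cosh\xi-\cosh\xi'\ge(\xi^2-\xi'^2)/2$ for $\xi\ge\xi'\ge0$, the solution
satisfies
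\[
\sum_{d\le4}\frac{C_da_d}{\sigma^2-a_d^2}\ge\frac{T^2}2\sum_{d\le4}|w_d|
=\frac{T^2}2\sum_{d\ge6}w_d\ge\sum_{d\ge6}\frac{C_da_dT^2}{2(c_d-1)}.
\]
As $(\theta,T)\to(0,0)$, the $d$th term on the right tends to
$C_d(0)/a_d\ge4/a_d$. So the right side tends to infinity, which forces
$\sigma\to a_4$.
\end{proof}

\begin{lemma}\label{geo:sign}
Equation \eqref{geo:radial} implies {\rm(ii)} and {\rm(iii)} of
Proposition~\ref{geo:seed}.
\end{lemma}

\begin{proof}
If $\chi$ is strictly increasing on $(0,\infty)$ and the series converges,
then
\begin{equation}\label{geo:chebyshev}
\sum_dw_d\chi(a_d)=\sum_dw_d\bigl(\chi(a_d)-\chi(\sigma)\bigr)>0,
\end{equation}
because every term of the second sum is positive. The right side of
\eqref{geo:ray} has this form with
\[
\chi(\xi)=\frac{\sinh(\xi(T-\tau))}{\xi}+e^{\sigma T}\frac{\sinh(\xi\tau)}{\xi}.
\]
Together with $F(tX)=t^\beta F(X)$, this proves (ii).

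Formula \eqref{geo:series} extends $\phi_l$, and hence $\mathcal D$,
meromorphically to $\mathbb C$, with no pole at $\lambda=0$. By
\eqref{geo:E} we have $\phi_1(0)=0$ and
\[
\phi_l(\sigma)-\phi_l(0)=(\cosh(\sigma T)-1)\sum_dw_d\,a_d^{\,l-1}\coth(a_dT/2),
\qquad l=0,2.
\]
The function $\xi\coth(\xi T/2)$ is strictly increasing, and
$\xi^{-1}\coth(\xi T/2)$ is strictly decreasing. So \eqref{geo:chebyshev}
gives $\phi_2(\sigma)>\phi_2(0)$ and $\phi_0(0)>\phi_0(\sigma)$. If
$\phi_0(\sigma)=0$, which is the only case used below, it follows that
$\mathcal D(0)>0$. If $\phi_0(\sigma)\ne0$, then
$\mathcal D'(\sigma)=-\phi_0(\sigma)\phi_2'(\sigma)\ne0$, since every term
of the series for $\phi_2'(\sigma)$ is positive. This proves (iii).
\end{proof}

\subsection{The value equation}

\begin{proof}[Proof of Proposition~\ref{geo:seed}]
Take $\sigma=\sigma(\theta,T)$, and let $\Theta(\xi)=\xi/(e^\xi-1)$. This
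function is smooth and decreasing on $\R$, with $\Theta'(0)=-1/2$. By
\eqref{geo:series},
\[
\phi_0(\sigma)=\phi_0(\sigma)-\frac{\phi_1(\sigma)}\sigma=S_0-\Sigma(\theta,T),
\qquad
\Sigma=\sum_dC_d\,\frac{\Theta((a_d-\sigma)T)-\Theta((a_d+\sigma)T)}{\sigma T}.
\]
The function $\Sigma$ is continuous on $[0,\pi/4]\times(0,\infty)$, whereas
$S_0\to\infty$ as $\theta\to0$. Given a small $T_0>0$, we can thus fix
$\theta\in(0,T_0)$ with $S_0>\Sigma(\theta,T_0)$. Each quotient in $\Sigma$
is positive and tends to $1$ as $T\to0$. By \eqref{geo:coeff-facts},
$\Sigma(\theta,T)\to\infty$ as $T\to0$. Hence $\phi_0(\sigma)=0$ for some
$T\in(0,T_0)$. If $T_0$ is small enough, Lemma~\ref{geo:root} gives
$\beta=\sigma-a<4+1/n$. Lemma~\ref{geo:sign} supplies (ii) and (iii).
\end{proof}

\section{The shell parameters and a weighted inverse}\label{sym:section}

Fix this configuration and put $\varepsilon=\beta-4\in(0,1/n)$. The cells
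\[
\Omega_i=\{X:\ t^{1/2}R_i<|X|<t^{-1/2}R_i,\ x_1>0,\ x_2>0\},\qquad i\in\Z,
\]
and their images under $\mathfrak G$ tile $\R^n$ up to a null set. Choose a
closed ball $\Omega_0'\subset\Omega_0$ centered at $v_1$, and let
$\Omega_i'=R_i\Omega_0'$. Put $K_{ij}=K$ for $i\ne j$,
$K_{ii}=K-|X-Y|^{-s}$, and
\[
\|f\|_i=R_i^{-\beta}\sum_{k=0}^3R_i^k\sup_{\overline\Omega_i}|D^kf|.
\]
Then
\begin{align}
\|D_Y^lK_{ij}(\cdot,Y)\|_i&\lesssim t^{\varepsilon|i-j|}R_j^{-s-\beta-l}
\qquad(Y\in\Omega_j',\ l\le2),\label{sym:core}\\
\Bigl\|\int_{\Omega_j}K_{ij}(\cdot,Y)f(Y)\dd Y\Bigr\|_i
&\lesssim t^{\varepsilon|i-j|}R_j^{4-\beta}\|f\|_\infty.\label{sym:cell}
\end{align}
For $|i-j|\ge2$ this is \eqref{geo:kernel}, because $6-\beta>\varepsilon$.
For $|i-j|\le1$, scale to $i=0$. Then \eqref{sym:core} holds because
$K_{0j}$ is smooth near $\overline\Omega_0\times\Omega_j'$, and
\eqref{sym:cell} holds because the derivatives of $|X|^{4-n}$ up to order
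three are locally integrable. We also note that, for fixed
$\kappa\in[0,\varepsilon)$,
\begin{equation}\label{sym:sum}
\sum_{j\in\Z}t^{\varepsilon|i-j|}R_j^\kappa\lesssim R_i^\kappa.
\end{equation}

Let $\Lambda_Y=Y\cdot\nabla_Y+a$. For a sequence
$\vartheta_j=(\eta_j,b_j)$, $j\in\Z$, define
\begin{gather*}
F_i=\sum_jR_j^{s+\beta}K_{ij}(\cdot,R_jv_1),\qquad
\dot F_i=\sum_jR_j^{s+\beta}(\eta_j+b_j\Lambda_Y)K_{ij}(\cdot,R_jv_1),\\
(\mathcal A\vartheta)_i=R_i^{-\beta}
\bigl(\dot F_i,\ \Lambda\dot F_i+b_i\Lambda^2F_i\bigr)\big|_{X=R_iv_1}.
\end{gather*}
Here $F_i=R_i^\beta F_0(\cdot/R_i)$ is the regular part of $F$ at $R_iv_1$,
and $\dot F_i$ is its first variation under changes of the masses and radii.

\begin{proposition}\label{sym:inverse}
There is $\nu\in(0,\varepsilon/6)$ such that $\mathcal A$ is an isomorphism
of the space $\mathcal E$ of real sequences with
$\|\vartheta\|_{\mathcal E}=\sup_{i\in\Z}R_i^{-3\nu}|\vartheta_i|<\infty$.
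On bounded sets, $\mathcal A$ and $\mathcal A^{-1}$ are continuous for
coordinatewise convergence.
\end{proposition}

\begin{proof}
By scaling and \eqref{sym:core},
$(\mathcal A\vartheta)_i=\sum_kA_k\vartheta_{i+k}$ with real matrices
$A_k=O(t^{\varepsilon|k|})$. The symbol
$\mathbf A(\zeta)=\sum_kA_k\zeta^k$ is holomorphic for
$t^\varepsilon<|\zeta|<t^{-\varepsilon}$. To compute it, take
$\vartheta_j=\zeta^j\vartheta_0$ with $\zeta=t^{\lambda-\sigma}$.
Homogeneity gives $\Lambda_YK_{ij}=-\Lambda K_{ij}$, so \eqref{geo:phi}
yields
\[
\mathbf A(t^{\lambda-\sigma})=
\begin{pmatrix}\phi_0(\lambda)&-\phi_1(\lambda)\\
\phi_1(\lambda)&\phi_2(\sigma)-\phi_2(\lambda)\end{pmatrix}.
\]
Its determinant is $\mathcal D(\lambda)$, so the zeros of $\det\mathbf A$
are isolated. Choose $\nu\in(0,\varepsilon/6)$ such that none lies on
$|\zeta|=t^{3\nu}$. Near this circle,
$\mathbf A(\zeta)^{-1}=\sum_k\widetilde A_k\zeta^k$ with real coefficients
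and $\sum_k|\widetilde A_k|t^{3\nu k}<\infty$. The operator
$\vartheta\mapsto(\sum_k\widetilde A_k\vartheta_{i+k})_i$ is bounded on
$\mathcal E$ and inverts $\mathcal A$. The last assertion follows by
dominated convergence.
\end{proof}

\section{The ansatz and its regular part}\label{bg:section}

Let $\I f=|\cdot|^{-s}*f$, so that $\Delta^2\I f=\gamma_nf$ with
$\gamma_n>0$. We shall solve $\Delta^2U=\gamma_nU_+^p$ in a small punctured
ball. Choose $\mu_*>0$ such that the bubble
\[
Q(y)=(\mu_*^2+|y|^2)^{-a}
\]
solves this equation. Then $Q=\I(Q^p)$ by Liouville's theorem, and letting
$|y|\to\infty$ shows that $\int Q^p=1$. The background is the polynomial
\[
P(X)=|z|^2-c_P|z|^4+(x_2^2\cos^2\theta-x_1^2\sin^2\theta)^2.
\]
Since $\Delta^2|z|^4$ is a nonzero constant, we can choose $c_P$ so that
$\Delta^2P=0$. On the plane $z=0$,
\begin{equation}\label{bg:P}
P(\xi v_1+\omega v_2)=\omega^2(\xi\sin2\theta+\omega\cos2\theta)^2.
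\end{equation}
From now on $\partial_k=v_k\cdot\nabla$ for $k=1,2$.

Let $\mathcal X$ be the Banach space of measurable functions on $\R^n$ that
are invariant under $z\mapsto-z$ and satisfy
$\|g\|_{\mathcal X}=\|\jy^{4+\varepsilon}g\|_\infty<\infty$. Put
$\delta_i=R_i^{1+\beta/a}$, and let $i_0$ be a large integer. The unknowns
$(\vartheta,\omega,g)$ range over the convex set $\mathcal K$ defined by
\begin{equation}\label{bg:set}
|\vartheta_i|\le R_i^{3\nu}\quad(i\in\Z),\qquad
|\omega_i|\le R_i^{\varepsilon-\nu},\quad
\|g_i\|_{\mathcal X}\le\delta_i^sR_i^{2\nu}\quad(i\ge i_0).
\end{equation}
For $i\ge i_0$ they determine a mass, a scale, a center and a source:
\begin{gather*}
m_i=\mu_i^a=R_i^{s+\beta}(1+\eta_i+ab_i),\qquad
q_i=R_i\bigl((1+b_i)v_1+\omega_iv_2\bigr),\\
f_i(Y)=\mathbf 1_{\Omega_i}(Y)\,\mu_i^{-a-4}(Q^p+g_i)\Bigl(\frac{Y-q_i}{\mu_i}\Bigr).
\end{gather*}
Thus $q_i/R_i$ is close to $v_1$, and
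\begin{equation}\label{bg:scales}
\mu_i\asymp R_i\delta_i,\qquad m_i\asymp(R_i\delta_i)^a=\delta_i^sR_i^{-\beta}.
\end{equation}
For $0<|X|\le r_0:=t^{-1/2}R_{i_0}$, define
\begin{equation}\label{bg:U}
U=P+\sum_{j<i_0}R_j^{s+\beta}(1+\eta_j+b_j\Lambda_Y)K(\cdot,R_jv_1)
+\sum_{j\ge i_0}\int K(\cdot,Y)f_j(Y)\dd Y.
\end{equation}
The first sum is biharmonic in $B_{r_0}$. It is affine in $\vartheta$, so
the parameters with $j<i_0$ need not be small. The function $U$ is
$\mathfrak G$-invariant and even in $z$. Its regular part in $\Omega_i$ is
\[
H_i=U-\I f_i,
\]
which is \eqref{bg:U} with $K_{ij}$ in place of $K$. The next proof also
shows that the series converge in $C^3$ on every cell.

\begin{lemma}\label{bg:regular}
For $i\ge i_0$,
\begin{equation}\label{bg:expansion}
\|F_i\|_i\lesssim1,\qquad\|\dot F_i\|_i\lesssim R_i^{3\nu},\qquad
\|H_i-P-F_i-\dot F_i\|_i\lesssim R_i^{4\nu}.
\end{equation}
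At the center $q_i$,
\begin{align}
R_i^{-\beta}\bigl(H_i,\ aH_i+R_i\partial_1H_i\bigr)(q_i)
&=(\mathcal A\vartheta)_i+O(R_i^{4\nu}),\label{bg:jet}\\
R_i^{-3}\partial_2H_i(q_i)&=2\omega_i\sin^22\theta+O(R_i^\varepsilon).
\label{bg:angular}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{sym:core} and \eqref{sym:sum}. Let
$j\ge i_0$. In the variable $y=(Y-q_j)/\mu_j$, both $\Omega_j'$ and
$\Omega_j$ lie between balls about the origin of radii $c/\delta_j$ and
$C/\delta_j$. By \eqref{bg:set},
$\int_{|y|<C/\delta_j}|g_j|\lesssim\delta_j^\varepsilon$. Since
$Q^p\lesssim\jy^{-n-4}$ and $\int Q^p=1$, we obtain
\begin{equation}\label{bg:source}
\begin{gathered}
\int_{\Omega_j'}f_j=m_j\bigl(1+O(\delta_j^\varepsilon)\bigr),\qquad
\int_{\Omega_j'}|Y-q_j||f_j|\lesssim m_jR_j\delta_j^\varepsilon,\\
\int|f_j|\lesssim m_j,\qquad
|f_j|\lesssim R_j^{\beta-4}\delta_j^\varepsilon\quad\text{outside }\Omega_j'.
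\end{gathered}
\end{equation}
Using \eqref{sym:core} on $\Omega_j'$ and \eqref{sym:cell} on the rest of
the cell, we get
\[
\Bigl\|\int K_{ij}(\cdot,Y)f_j(Y)\dd Y-m_jK_{ij}(\cdot,q_j)\Bigr\|_i
\lesssim t^{\varepsilon|i-j|}\delta_j^\varepsilon.
\]
Taylor's formula in $Y$ and \eqref{sym:core} give
\[
\bigl\|m_jK_{ij}(\cdot,q_j)
-R_j^{s+\beta}(1+\eta_j+b_j\Lambda_Y)K_{ij}(\cdot,R_jv_1)\bigr\|_i
\lesssim t^{\varepsilon|i-j|}\bigl(|\vartheta_j|^2+|\omega_j|\bigr).
\]
Both right sides are $O(t^{\varepsilon|i-j|}R_j^{4\nu})$. The terms with
$j<i_0$ are the same in $H_i$ and in $F_i+\dot F_i$. Summation by
\eqref{sym:sum} proves \eqref{bg:expansion}.

By Proposition~\ref{geo:seed}(i), $F_i$ and $\partial_1F_i$ vanish at
$R_iv_1$, and so $R_i^2\partial_1^2F_i=\Lambda^2F_i$ there. Hence
\[
F_i(q_i)=O(R_i^{\beta+4\nu}),\qquad
R_i\partial_1F_i(q_i)=b_i\Lambda^2F_i(R_iv_1)+O(R_i^{\beta+4\nu}).
\]
Moving from $R_iv_1$ to $q_i$ changes $\dot F_i$ and
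$R_i\partial_1\dot F_i$ by $O(R_i^{\beta+6\nu})$. By \eqref{bg:P}, $P(q_i)$
and $R_i\partial_1P(q_i)$ are $O(R_i^4\omega_i^2)$, and
$R_i^4\omega_i^2\le R_i^{\beta+\varepsilon-2\nu}\le R_i^{\beta+4\nu}$. This
proves \eqref{bg:jet}. Finally,
$R_i^{-3}\partial_2P(q_i)=2\omega_i\sin^22\theta+O(|\omega_i|R_i^{3\nu})$ and
$\partial_2(H_i-P)=O(R_i^{\beta-1})$, which give \eqref{bg:angular}.
\end{proof}

\section{The equation in one cell}\label{an:section}

\subsection{The linearization at one bubble}

Set $V=pQ^{p-1}\asymp\jy^{-8}$, $Z_0=aQ+y\cdot\nabla Q$, and
$Z_k=\partial_kQ$ for $k=1,2$. Then $Z_0=O(\jy^{-s})$ and
$Z_1,Z_2=O(\jy^{-s-1})$. Differentiating $Q=\I(Q^p)$ along dilations and
translations gives $\I(VZ_k)=Z_k$. We use the nondegeneracy theorem of Lu
and Wei~\cite{LW} (see also \cite{BWW}): \emph{every solution
$\psi\in\dot H^2(\R^n)$ of $\Delta^2\psi=\gamma_nV\psi$ is a linear
combination of $Z_0$ and the first derivatives of $Q$.} We also use the
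elementary bound
\begin{equation}\label{an:riesz}
\I(\jy^{-4-\kappa})\le C_\kappa\jy^{-\kappa},\qquad0<\kappa<s.
\end{equation}

\begin{lemma}\label{an:linear}
The operator
\[
\mathcal Lg=g-V\I g+\sum_{k=0}^2\Bigl(\int gZ_k\Bigr)VZ_k
\]
is an isomorphism of $\mathcal X$. If $\mathcal Lg=N$ and $\int NZ_k=0$ for
$k=0,1,2$, then $g-V\I g=N$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int(g-V\I g)Z_k=0$. By parity, $\int VZ_kZ_l=0$ for
$k\ne l$. So $\int Z_k\mathcal Lg$ is a positive multiple of $\int gZ_k$,
and the second assertion follows.

Both $\I g$ and $\nabla\I g$ are bounded by $C\|g\|_{\mathcal X}$, and
$\jy^{4+\varepsilon}V\to0$ at infinity. By the Arzel\`a--Ascoli theorem,
$\mathcal L$ is a compact perturbation of the identity, and it suffices to
prove injectivity. If $\mathcal Lg=0$, then $\int gZ_k=0$ for all $k$, and
$g=V\psi$ with $\psi=\I g$. Iterating \eqref{an:riesz} gives
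$\psi=O(\jy^{-\kappa})$ for every $\kappa<s$. Thus $g\in L^{2n/(n+4)}$ and
$\psi\in\dot H^2$. Since $\psi$ is even in $z$, it is a combination of
$Z_0,Z_1,Z_2$. The relations $\int V\psi Z_k=0$ then give $\psi=0$ and $g=0$.
\end{proof}

\subsection{The nonlinear term and its projections}

For $i\ge i_0$, let $\widehat\Omega_i=(\Omega_i-q_i)/\mu_i$,
$h_i(y)=m_iH_i(q_i+\mu_iy)$, and
\[
N_i=\mathbf 1_{\widehat\Omega_i}\,(Q+\I g_i+h_i)_+^p-Q^p-V\I g_i.
\]
The equation to be solved in the $i$th cell is $g_i-V\I g_i=N_i$. By
Lemma~\ref{an:linear}, the obstructions are the three numbers
\[
\mathcal G_{i,0}=-\frac1{am_i}\int N_iZ_0,\qquad
\mathcal G_{i,k}=-\frac{R_i}{m_i\mu_i}\int N_iZ_k\quad(k=1,2).
\]

\begin{lemma}\label{an:nonlinear}
We have $\|N_i\|_{\mathcal X}\lesssim\delta_i^sR_i^{3\nu}$ and
\[
\mathcal G_{i,0}=H_i(q_i)+O(R_i^{\beta+4\nu}),\qquad
\mathcal G_{i,k}=R_i\partial_kH_i(q_i)+O(R_i^{\beta+4\nu})\quad(k=1,2).
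\]
\end{lemma}

\begin{proof}
We drop the index $i$. The restriction $\varepsilon<1/n$ is used through
\begin{equation}\label{an:exponents}
\delta\le R^{4\nu},\qquad
R^{2-\beta}\delta^{2-\varepsilon}\le R^{4\nu},\qquad
R^{2p-\varepsilon}\delta^{-\varepsilon}\le R^{4\nu}.
\end{equation}
Indeed, the left sides are powers of $R<1$ with exponents $1+\beta/a$,
$(2-\varepsilon)\beta/a-2\varepsilon$ and
$2-2\varepsilon+(8-\varepsilon\beta)/a$. Since $\beta/a>8/n$, each of these
exceeds $\varepsilon$.

By \eqref{bg:expansion}, $|D^kH|\lesssim R^{2-k}$ on $\Omega$ for $k\le3$.
By \eqref{bg:jet}, \eqref{bg:angular} and evenness in $z$,
$|H(q)|\lesssim R^{\beta+3\nu}$ and $|\nabla H(q)|\lesssim R^{\beta-1-\nu}$.
In view of \eqref{bg:scales}, this gives
\begin{equation}\label{an:h}
|h(0)|+|\nabla h(0)|\lesssim\delta^sR^{3\nu},\qquad
|D^kh|\lesssim\delta^{s+k}R^{2-\beta}\quad\text{on }\widehat\Omega\quad(k\le3).
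\end{equation}
For $k=2,3$, the function $h$ therefore differs on $\widehat\Omega$ from its
Taylor polynomial of degree $k-1$ at $0$ by
$O(\delta^{s+k}R^{2-\beta}|y|^k)$. For $|y|\le c/\delta$ this is Taylor's
formula, and for $|y|\asymp1/\delta$ each term obeys the bound separately.
Since $\delta\jy\lesssim1$ on $\widehat\Omega$, the case $k=2$ and
\eqref{an:exponents} yield
\begin{equation}\label{an:h-growth}
|h(y)|\lesssim\delta^sR^{3\nu}\jy^{2-\varepsilon}\qquad\text{on }\widehat\Omega.
\end{equation}

Put $\psi=\I g+h$. By \eqref{an:riesz}, $|\I g|\lesssim\delta^sR^{2\nu}$.
On $\widehat\Omega$ we thus have both
$|\psi|\lesssim\delta^sR^{2\nu}\jy^{2-\varepsilon}$ and
$|\psi|\lesssim\delta^sR^{2-\beta}=(R\delta)^aR^2$. Separating the cases
$|\psi|\le Q/2$ and $|\psi|>Q/2$ shows that
\[
|N-Vh|=|(Q+\psi)_+^p-Q^p-V\psi|\lesssim Q^{p-2}\psi^2+|\psi|^p
\qquad\text{on }\widehat\Omega.
\]
As $Q^{p-2}\asymp\jy^{s-8}$ and $ap=a+4$, the two terms satisfy
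\[
Q^{p-2}\psi^2\lesssim\delta^sR^{4\nu}(\delta\jy)^s\jy^{-4-2\varepsilon},\qquad
|\psi|^p\lesssim\delta^{s+4}R^{2p-\varepsilon}\le\delta^{s+4+\varepsilon}R^{4\nu}.
\]
Outside $\widehat\Omega$ we have $\delta\jy\gtrsim1$ and
$|N|=|Q^p+V\I g|\lesssim\delta^s\jy^{-8}$. Since $s\ge1$, these bounds
combine to
\begin{equation}\label{an:remainder}
|N-\mathbf 1_{\widehat\Omega}Vh|\lesssim
\delta^sR^{4\nu}\jy^{-4-\varepsilon}\min\{1,\delta\jy\}\qquad\text{on }\R^n.
\end{equation}
Together with \eqref{an:h-growth}, this proves the bound for
$\|N\|_{\mathcal X}$.

It remains to show that
\begin{equation}\label{an:projections}
\int NZ_0=-ah(0)+O(\delta^sR^{4\nu}),\qquad
\int NZ_k=-\partial_kh(0)+O(\delta^{s+1}R^{4\nu})\quad(k=1,2),
\end{equation}
for then \eqref{bg:scales} gives the lemma. By \eqref{an:remainder} and the
decay of the $Z_k$, we may replace $N$ by $\mathbf 1_{\widehat\Omega}Vh$.
All three functions $VZ_k$ are $O(\jy^{-n-4})$. Hence replacing $h$ by its
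quadratic Taylor polynomial costs
$O(\delta^{s+3}R^{2-\beta})=O(\delta^{s+1}R^{4\nu})$. The coefficients of
this polynomial are $O(\delta^s)$, so extending the integral to $\R^n$ costs
$O(\delta^{s+2})$. Its quadratic term contributes
$O(\delta^{s+2}R^{2-\beta})=O(\delta^sR^{4\nu})$ against $VZ_0$, and nothing
against the odd functions $VZ_1,VZ_2$. The affine terms give the main terms
in \eqref{an:projections}, by parity and the identities
\[
\int VZ_0=(ap-n)\int Q^p=-a,\qquad
\int y\,VZ_k=\int y\,\partial_k(Q^p)=-v_k.\qedhere
\]
\end{proof}

\section{Solving for the sources and the parameters}\label{fix:section}

\begin{theorem}\label{fix:exact}
If $i_0$ is large, there is a point of $\mathcal K$ at which
$\Delta^2U=\gamma_nU_+^p$ in the sense of distributions in
$B_{r_0}\setminus\{0\}$, and
\begin{equation}\label{fix:bubble}
\I f_i(X)=m_i\bigl(\mu_*^2\mu_i^2+|X-q_i|^2\bigr)^{-a}+O(R_i^{\beta+2\nu}),
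\qquad i\ge i_0.
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho_i=0$ for $i<i_0$ and
\[
\rho_i=(\mathcal A\vartheta)_i
-R_i^{-\beta}\bigl(\mathcal G_{i,0},\ a\mathcal G_{i,0}+\mathcal G_{i,1}\bigr)
\qquad(i\ge i_0).
\]
Define a map $(\vartheta,\omega,g)\mapsto(\vartheta',\omega',g')$ on
$\mathcal K$ by
\[
\vartheta'=\mathcal A^{-1}\rho,\qquad
\omega_i'=\omega_i-\frac{\mathcal G_{i,2}}{2R_i^4\sin^22\theta},\qquad
g_i'=\mathcal L^{-1}N_i.
\]
Lemmas~\ref{bg:regular} and~\ref{an:nonlinear} give
$|\rho_i|\lesssim R_i^{4\nu}$ and, with Proposition~\ref{sym:inverse} and
Lemma~\ref{an:linear},
\[
\|\vartheta'\|_{\mathcal E}\lesssim R_{i_0}^\nu,\qquad
|\omega_i'|\lesssim R_i^\varepsilon,\qquad
\|g_i'\|_{\mathcal X}\lesssim\delta_i^sR_i^{3\nu}.
\]
Each bound gains a factor $O(R_{i_0}^\nu)$ over \eqref{bg:set}. So the map
preserves $\mathcal K$ when $i_0$ is large.

Give each ball of $\mathcal X$ the weak-$*$ topology of the dual of
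$L^1(\jy^{-4-\varepsilon}\dd y)$, and give $\mathcal K$ the product
topology. Then $\mathcal K$ is compact and metrizable. To check continuity,
take a convergent sequence in $\mathcal K$. Along it, each $\I g_j$
converges pointwise. Each $f_j$ converges weak-$*$ in $L^\infty(\Omega_j)$,
because translations and dilations act continuously on $L^1$. Hence every
term of the series for $H_i$ converges pointwise. By the proof of
Lemma~\ref{bg:regular}, this series is dominated and $\nabla H_i$ is
bounded, uniformly on $\mathcal K$. So $H_i$ converges locally uniformly in
$\Omega_i$. Consequently $N_i$ converges almost everywhere and, being
bounded in $\mathcal X$, also weak-$*$. It follows that $\mathcal G_{i,k}$,
$\omega_i'$ and, by Proposition~\ref{sym:inverse}, $\vartheta_i'$ converge
to their values at the limit point. So does $g_i'$: on a ball of
$\mathcal X$, the operator $\mathcal L$ is a weak-$*$ continuous injection
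of a compact set, and thus has a continuous inverse.

By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty
compact convex set in a Hausdorff locally convex space has a fixed point.
At a fixed point of our map, $\mathcal A\vartheta=\rho$ and
$\omega'=\omega$, so all $\mathcal G_{i,k}$ vanish. Lemma~\ref{an:linear}
gives $g_i-V\I g_i=N_i$, that is,
\begin{equation}\label{fix:cell}
Q^p+g_i=\mathbf 1_{\widehat\Omega_i}\,(Q+\I g_i+h_i)_+^p.
\end{equation}
In particular $Q^p+g_i$ vanishes outside $\widehat\Omega_i$, and the cutoff
in the definition of $f_i$ has no effect. Therefore
$m_i\I f_i(q_i+\mu_iy)=Q(y)+\I g_i(y)$, which implies \eqref{fix:bubble}.
It also shows that $Q+\I g_i+h_i=m_iU(q_i+\mu_i\,\cdot)$, so that
\eqref{fix:cell} says $f_i=\mathbf 1_{\Omega_i}U_+^p$. By \eqref{bg:U} and
the $\mathfrak G$-invariance of $U$,
\[
\Delta^2U=\gamma_n\sum_{i\ge i_0}\sum_{O\in\mathfrak G}f_i\circ O
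=\gamma_nU_+^p\qquad\text{in }B_{r_0}\setminus\{0\}.\qedhere
\]
\end{proof}

\section{Positivity and the singularity}\label{end:section}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Let $U$ be given by Theorem~\ref{fix:exact}. By \eqref{bg:expansion} and
\eqref{fix:bubble}, uniformly for $X\in\overline\Omega_0$ as $i\to\infty$,
\[
\frac{U(R_iX)}{R_i^\beta}=\frac{P(R_iX)}{R_i^\beta}
+\frac{1+\eta_i+ab_i}{\bigl(\mu_*^2\mu_i^2R_i^{-2}+|X-q_i/R_i|^2\bigr)^a}
+F_0(X)+o(1).
\]
For large $i$ the first two terms are nonnegative, and $F_0$ is continuous
on $\overline\Omega_0$. Let $i\to\infty$ and $X\to X_*\in\overline\Omega_0$
along any sequence. If $X_*$ is not on the ray through $v_1$, the first term
tends to $+\infty$, because $\beta>4$. If $X_*=v_1$, the second term does.
In the remaining case, the lower limit is at least
$|X_*-v_1|^{-s}+F_0(X_*)=F(X_*)$, which is positive by
Proposition~\ref{geo:seed}(ii). By compactness and $\mathfrak G$-invariance,
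\[
\liminf_{X\to0}|X|^{-\beta}U(X)>0.
\]
Hence $U>0$ in $B_r\setminus\{0\}$ for some $r\in(0,r_0)$. There $U$ is
continuous and solves $\Delta^2U=\gamma_nU^p$, so it is smooth by elliptic
regularity.

At the centers, \eqref{fix:bubble} and \eqref{bg:expansion} give
\[
U(q_i)=m_i^{-1}Q(0)+O(R_i^2)\asymp R_i^{-s-\beta}\longrightarrow\infty.
\]
A small point $(0,z)\ne0$ belongs to some $\overline\Omega_i$ with
$R_i\asymp|z|$, and its distance from $\Omega_i'$ is at least $cR_i$. By the
second line of \eqref{bg:source},
$|D^k\I f_i(0,z)|\lesssim R_i^{\beta-k}$ for $k\le2$. By
\eqref{bg:expansion}, $H_i-P$ obeys the same bounds. Thus, as $z\to0$,
\[
U(0,z)=P(0,z)+O(|z|^\beta)\to0,\qquad
\Delta U(0,z)=\Delta P(0,z)+O(|z|^{\beta-2})\to2(n-2).
\]
The function $u(X)=\gamma_n^{1/(p-1)}r^aU(rX)$ is therefore a smooth
positive solution of \eqref{intro:pde} with the three asserted limits, where
$c_*=2(n-2)\gamma_n^{1/(p-1)}r^{a+2}$.
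\end{proof}

\end{document}
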